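# Sharp rates for FISTA and inertial forward–backward methods under the local error bound condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Wang and Liu proved that under the local error bound condition the objective gap of FISTA is $o(k^{-6})$, as a case of a theorem on general momentum sequences. We strengthen that theorem and determine how far it can be strengthened. In finite dimension, the median and the best iterate of FISTA have gap $o(k^{-8})$, and the exponent 8 is optimal. If the solution set is polyhedral, only polylogarithmically many iterates (in $1/\varepsilon$) have gap above $\varepsilon$. If the limit lies in the relative interior of the solution set, the gap converges linearly. For the last iterate, the exponent 6 cannot be improved even for LASSO with six variables started at the origin. In particular, the objective values of FISTA need not converge linearly on LASSO.

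## 1. Setting and previous results

Let $H$ be a real Hilbert space. Let $f:H\to\mathbb R$ be convex with $L$-Lipschitz gradient, and let $g$ be proper, convex and lower semicontinuous. Assume that $F=f+g$ has a nonempty set $X$ of minimizers, with minimum value $F_*$. Put $T_\lambda x=\operatorname{prox}_{\lambda g}(x-\lambda\nabla f(x))$. The inertial forward–backward method is
$$
x_{-1}=x_0,\qquad y_k=x_k+\gamma_k(x_k-x_{k-1}),\qquad x_{k+1}=T_\lambda y_k .
$$
We write
$$
h_k=F(x_k)-F_*,\qquad N(\varepsilon)=\#\{k\ge1: h_k>\varepsilon\}.
$$
An $\varepsilon$-optimal point appears within the first $N(\varepsilon)+1$ iterations.

We use two assumptions. The first is the Luo–Tseng error bound, Assumption $A_1$ of [1].

**(EB)** For every $\ell\ge F_*$ there are $\epsilon,\tau>0$ such that $\operatorname{dist}(x,X)\le\tau\|T_{1/L}x-x\|$ whenever $F(x)\le \ell$ and $\|T_{1/L}x-x\|<\epsilon$.

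**(M)** There is $k_0\ge1$ with $0<\gamma_k\le1$ for $k\ge k_0$. Moreover, $\gamma_k\to1$, and the products $P_k=\prod_{j=k_0}^{k-1}\gamma_j$ are summable.

Put $R_k=\sum_{j>k}P_j$. For FISTA [2] we have $\gamma_k=1-3/k+O(k^{-2}\log k)$, so $P_k\asymp k^{-3}$ and $R_k\asymp k^{-2}$. For the Chambolle–Dossal rule $\gamma_k=(k-1)/(k+a)$ we have $P_k\asymp k^{-a-1}$.

**The theorem we improve.** Liu, Wang and Liu [1, Theorem 2.2] assume (EB), $\lambda<1/L$, and a regularity condition $A_2$ that forces $\gamma_k\to1$ from below. They prove that if a nonnegative sequence satisfies $(s_k-1)/s_{k+1}\ge\gamma_k$ for large $k$, then $h_k=o(s_k^{-2})$ and $\|x_k-x_{k-1}\|=O(s_k^{-1})$. They obtain strong convergence if also $\sum 1/s_k<\infty$.

Their comparison condition reads $s_{k+1}P_{k+1}\le s_kP_k-P_k$. It therefore implies (M) and $s_k=O(1/P_k)$. So their strongest conclusion is $h_k=o(P_k^2)$, and their proof gives $\sum h_k/P_k^2<\infty$. For FISTA this is $o(k^{-6})$ for the last iterate and, implicitly, $o(k^{-7})$ for the best iterate. To our knowledge these are the best known rates under (EB) alone.

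**Other results.**

- Wen, Chen and Pong [3] prove linear convergence under (EB) when $\sup_k\gamma_k<1$, which excludes FISTA.
- Aujol, Dossal, Labarrière and Rondepierre [4] treat $\lambda=1/L$ and $\gamma_k=k/(k+\alpha)$ with $\alpha\ge3+3/\sqrt2$. For coercive $F$ with quadratic growth they prove strong convergence and $h_k=O(k^{-2\alpha/3})$.
- Linear convergence with Nesterov's momentum is known under strong convexity [5, 6]. It is also known locally for structured problems under nondegeneracy hypotheses [7, 8], for example for LASSO with a unique, strictly complementary solution.

## 2. New results

Let $V$ be the closed linear span of $X-X$, and let $\operatorname{ri}X$ be the interior of $X$ relative to its closed affine hull. If $X$ is finite-dimensional, then $\operatorname{ri}X\neq\emptyset$.

We call $X$ *polyhedral of rank $d$ at $\bar x$* if $\operatorname{ri}X\ne\emptyset$ and $X$ coincides near $\bar x$ with
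$$
\bar x+\{z\in V:\langle n_i,z\rangle\le0\ \text{ for all } i\in J\},
$$
where $(n_i)_{i\in J}$ is a finite, possibly empty, family of unit vectors in $V$ whose span has dimension $d$.

A polyhedron in $\mathbb R^n$ has this property at each of its points, with $d\le\dim X$. If $f(x)=\phi(Ax)+\langle c,x\rangle$ with $\phi$ strictly convex and $g$ is polyhedral, then $Ax$ is constant on $X$, and so $X$ is a polyhedron. This covers LASSO, $\ell_1$-regularized logistic regression and convex quadratic programming, which all satisfy (EB) (see [1, §1]).

**Theorem 1.** *Assume (EB), (M) and $0<\lambda\le1/L$. Then $x_k$ converges strongly to some $\bar x\in X$, and the following hold.*

*(a) $\sum_k h_k/P_k^2<\infty$ and $\|x_k-x_{k-1}\|=O(P_k)$.*

*(b) If $\operatorname{ri}X\neq\emptyset$, in particular if $\dim H<\infty$, then*
$$
\sum_k \frac{\sqrt{h_k}}{P_k}<\infty .
$$
*Moreover, $(x_k-x_{k-1})/P_k$ converges to some $u\in H$, and $x_k=\bar x-R_ku+o(R_k)$.*

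*(c) If $X$ is polyhedral of rank $d$ at $\bar x$, then*
$$
N(\varepsilon)=O\big(\log^{d+1}(1/\varepsilon)\big).
$$
*Consequently $\min_{j\le k}h_j=O\big(\exp(-ck^{1/(d+1)})\big)$ for some $c>0$.*

*(d) If $\bar x\in\operatorname{ri}X$, in particular if $X$ is a point or an affine subspace, then $h_k=O(e^{-ck})$ for some $c>0$.*

Part (a) extends [1] to the standard step $1/L$ and removes $A_2$. Parts (b)–(d) are the main improvements.

**Corollary.** *In case (b), suppose that $P_k\asymp k^{-\alpha}$. Then the median of $h_k,\dots,h_{2k}$ is $o(k^{-2\alpha-2})$, and $N(\varepsilon)=o(\varepsilon^{-1/(2\alpha+2)})$. In particular, FISTA in $\mathbb R^n$ under (EB) satisfies*
$$
\min_{j\le k}h_j=o(k^{-8}),\qquad N(\varepsilon)=o(\varepsilon^{-1/8}).
$$

*Proof.* If $m_k$ is the median, then $\frac12k^{\alpha+1}\sqrt{m_k}\le\sum_{j\ge k}j^\alpha\sqrt{h_j}\to0$. At least half of the $N=N(\varepsilon)$ indices with $h_j>\varepsilon$ are at least $N/2$. Hence $(N/2)^{\alpha+1}\sqrt\varepsilon\le\sum_{j\ge N/2}j^\alpha\sqrt{h_j}$. The right side tends to zero if $N\to\infty$, and the claim is trivial if $N$ stays bounded. ∎

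In the next two theorems we fix any momentum sequence that satisfies (M) with $k_0=2$ and has $\gamma_1\in[0,1]$. This includes FISTA and the Chambolle–Dossal rule. The first theorem shows that the two summability statements in Theorem 1 are best possible.

**Theorem 2.** *Let $\epsilon_k>0$. Suppose that either*

*(a) $\sum\epsilon_k^2<\infty$ and $H=\ell^2$, or*

*(b) $\sum\epsilon_k<\infty$ and $H=\mathbb R^2$.*

*Then there are a problem on $H$ with $g=0$ satisfying (EB), a step $\lambda<1/L$, and a starting point such that $\sqrt{h_k}\ge\epsilon_kP_k$ for all large $k$.*

For FISTA in the plane, one can therefore have $h_k\ge k^{-8}\log^{-4}k$ for all large $k$. Given any positive sequence $\eta_k\to0$, one can also have $h_k\ge\eta_kk^{-6}$ infinitely often. Case (a) shows that the hypothesis $\operatorname{ri}X\ne\emptyset$ cannot be dropped from Theorem 1(b).

**Theorem 3.** *For every $\varepsilon>0$ there are $A\in\mathbb R^{4\times6}$ with orthonormal rows and $b\in\mathbb R^4$ with the following property. For*
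$$
F(x)=\tfrac12\|Ax-b\|^2+\|x\|_1,\qquad \lambda=1/L=1,\qquad x_0=0,
$$
*we have $\limsup_k h_k/(P_k^2R_k^{\varepsilon})=\infty$. For FISTA this says $\limsup_k k^{6+2\varepsilon}h_k=\infty$.*

Thus Theorem 1(c) has no last-iterate analogue, and the hypothesis of Theorem 1(d) cannot be dropped even for LASSO.

As in [1], our upper bounds are asymptotic, and their constants depend on the problem and the trajectory. We do not claim that the exponent $d+1$ is optimal.

## 3. Proof of Theorem 1

Replacing $(f,g)$ by $(\lambda f,\lambda g)$, we may assume $\lambda=1$ and $L\le1$. The letter $C$ denotes constants independent of the iteration indices. Put
$$
v_k=x_k-x_{k-1},\qquad u_k=v_k/P_k,\qquad r_k=y_k-x_{k+1},\qquad \delta_k=\operatorname{dist}(x_k,X).
$$
Then
$$
v_{k+1}=\gamma_kv_k-r_k,\qquad u_k-u_{k+1}=r_k/P_{k+1}. \tag{1}
$$

### 3.1 Energy estimate and part (a)

We start from a refined descent inequality; compare [9]. Let $x=T_1y$, $r=y-x$, and $\xi=r+\nabla f(x)-\nabla f(y)\in\partial F(x)$. For every $z$,
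$$
F(z)\ge F(x)+\langle r,z-y\rangle+\tfrac12\|r\|^2+\tfrac12\|\xi\|^2+\tfrac12\|\nabla f(z)-\nabla f(y)\|^2. \tag{2}
$$
Indeed, (2) is the sum of the standard inequalities
$$
\begin{aligned}
f(z)&\ge f(y)+\langle\nabla f(y),z-y\rangle+\tfrac12\|\nabla f(z)-\nabla f(y)\|^2,\\
f(y)&\ge f(x)+\langle\nabla f(x),r\rangle+\tfrac12\|\nabla f(x)-\nabla f(y)\|^2,\\
g(z)&\ge g(x)+\langle r-\nabla f(y),z-y+r\rangle .
\end{aligned}
$$

Let $\xi_{k+1}$ be the vector $\xi$ for $y=y_k$, and define
$$
D_k=\|\xi_{k+1}\|^2+\|\nabla f(x_k)-\nabla f(y_k)\|^2,\qquad e_k=(D_{k-1}+D_k)^{1/2}.
$$
Taking $y=y_k$ and $z=x_k$ in (2) gives
$$
2h_{k+1}+\|v_{k+1}\|^2+D_k\le2h_k+\gamma_k^2\|v_k\|^2. \tag{3}
$$
Hence $(h_k)_{k\ge1}$ is bounded and $D_k\to0$.

Nonexpansiveness of the proximal map gives $\|T_{1/L}x_k-x_k\|\le\|\xi_k\|/L$. By (EB) and convexity, for large $k$,
$$
\delta_k\le C\|\xi_k\|,\qquad h_k\le\|\xi_k\|\delta_k\le CD_{k-1}.
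$$
Taking $y=x_*\in X$ in (2) gives $\|\nabla f(x_k)-\nabla f(x_*)\|^2\le2h_k$. Also
$$
r_k=\xi_{k+1}+\big(\nabla f(y_k)-\nabla f(x_k)\big)+\big(\nabla f(x_k)-\nabla f(x_{k+1})\big).
$$
Thus, for large $k$,
$$
\sqrt{h_k}+\sqrt{h_{k+1}}+\delta_k+\delta_{k+1}+\|r_k\|\le Ce_k. \tag{4}
$$

As in [1], we now weight the energy. Let $\mathcal E_k=2h_k/P_{k+1}^2+\|u_k\|^2$. By (3), the bound $h_{k+1}\le CD_k$, and $\gamma_k\to1$,
$$
\mathcal E_{k+1}-\mathcal E_k\le\frac{2(\gamma_{k+1}^{-2}-1)h_{k+1}-D_k}{P_{k+1}^2}\le-\frac{D_k}{2P_{k+1}^2}
$$
for large $k$. Therefore
$$
\sup_k\|u_k\|<\infty,\qquad \sum_k e_k^2/P_k^2<\infty. \tag{5}
$$
This proves (a). Since $\sum P_k<\infty$ and $\delta_k\to0$, the iterates converge to a point $\bar x\in X$.

### 3.2 The tangential residual controls the whole error

Translate so that $\bar x=0$, and hence $X\subset V$. Let $\Pi$ be the orthogonal projection onto $V$. Put $z^\perp=z-\Pi z$ and
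$$
p_k=\|\Pi r_k\|.
$$
For $z\in X$, (2) gives $\langle r_k,z-y_k\rangle\le0$, so $\langle r_k,z-x_{k+1}\rangle\le\|r_k\|^2$. Since $\|x_{k+1}^\perp\|\le\delta_{k+1}$, (4) yields, for large $k$,
$$
\langle\Pi r_k,z-x_{k+1}\rangle\le Ce_k^2\qquad\text{for all }z\in X. \tag{6}
$$

The key step is to use (6) with $z$ the projection of a *future* iterate onto $X$.

**Lemma 4.** *There are $\theta\in(0,1)$ and $k_1$ such that, for all $n\ge k_1$,*
$$
e_n\le C\theta^n+C\sum_{k\ge k_1}\theta^{|k-n|}p_k .
$$

*Proof.* Let $W_k=2h_k+\|v_k^\perp\|^2$. Since $\|v_{k+1}^\perp\|\le\delta_k+\delta_{k+1}$, we have $W_{k+1}\le Ce_k^2$. By (3) and the identity $\gamma_k\Pi v_k=\Pi v_{k+1}+\Pi r_k$,
$$
W_{k+1}+D_k\le W_k+2\langle\Pi r_k,v_{k+1}\rangle+p_k^2. \tag{7}
$$

Fix an integer $m\ge1$. Iterating (1) and summing gives
$$
\big\|\Pi(x_{k+1+m}-x_{k+1})-S_k\Pi v_{k+1}\big\|\le m\sum_{j=1}^mp_{k+j},\qquad S_k=\sum_{i=1}^m\frac{P_{k+1+i}}{P_{k+1}}.
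$$
For large $k$ we have $S_k\ge m/2$. Apply (6) with $z$ the projection of $x_{k+1+m}$ onto $X$, and use $\delta_{k+1+m}\le Ce_{k+m}$. This gives
$$
S_k\langle\Pi r_k,v_{k+1}\rangle\le Ce_k^2+Cp_ke_{k+m}+mp_k\sum_{j=1}^mp_{k+j}.
$$
Substitute this in (7). There are $C_1$ independent of $m$, and $C_m$ and $k_1$ depending on $m$, such that for $k\ge k_1$ we have $W_{k+1}\le C_1e_k^2$ and
$$
D_k\le W_k-W_{k+1}+\frac{C_1}{m}(e_k^2+e_{k+m}^2)+C_m\sum_{j=0}^mp_{k+j}^2. \tag{8}
$$

Take $\beta\in(0,1)$ with $\beta^m\ge\frac12$, and fix $n\ge k_1$. Put $w_k=\beta^{|k-n|}$ and $\Sigma=\sum_{k\ge k_1}w_ke_k^2<\infty$. With all sums over $k\ge k_1$, shifting indices gives
$$
\Sigma\le3\sum w_kD_k+w_{k_1}D_{k_1-1},\qquad \sum w_ke_{k+m}^2\le2\Sigma .
$$
Summation by parts gives
$$
\sum w_k(W_k-W_{k+1})\le w_{k_1}W_{k_1}+C_1(\beta^{-1}-1)\Sigma .
$$
Multiplying (8) by $w_k$ and summing, we get
$$
\Sigma\le3C_1\Big(\beta^{-1}-1+\frac3m\Big)\Sigma+C\beta^n+C\sum w_kp_k^2,
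$$
where $C$ may depend on $m$ and $\beta$ but not on $n$. Choose $m$ large, and then $\beta$ close to 1, so that the coefficient of $\Sigma$ on the right is at most $\frac12$. Since $e_n^2\le\Sigma$, the lemma follows with $\theta=\sqrt\beta$. ∎

Fix $\vartheta\in(\theta,1)$ and define
$$
\pi_k=\frac{p_k}{P_{k+1}}=\|\Pi(u_k-u_{k+1})\|,\qquad E_n=\vartheta^n+\sum_{k\ge k_1}\vartheta^{|k-n|}\pi_k .
$$
Both sequences are bounded, by (5). Since $\gamma_k\to1$, we have $P_{k+1}/P_n\le C(\vartheta/\theta)^{|k-n|}$ and $1/P_n\le C(\vartheta/\theta)^n$. Lemma 4 and the definition of $E_n$ now give
$$
e_n\le CP_nE_n,\qquad \pi_n\le E_n,\qquad \vartheta\le E_{n+1}/E_n\le\vartheta^{-1}. \tag{9}
$$
For $k_1\le a\le b$ we also have
$$
\sum_{n=a}^bE_n\le C\Big(E_a+E_b+\sum_{k=a}^{b-1}\pi_k\Big). \tag{10}
$$
To see this, sum the geometric series in $n$. The terms $\vartheta^n$ and the terms with $k<a$ contribute at most $CE_a$. The terms with $k\ge b$ contribute at most $CE_b$.

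### 3.3 Part (b)

We use the classical interior-ball argument for bounded variation, familiar from Moreau's sweeping process. Suppose that $X$ contains the closed ball of $V$ with centre $z_0$ and radius $\rho>0$. Apply (6) to $z=z_0+\rho\,\Pi r_k/p_k$, or to $z=z_0$ if $p_k=0$. Once $\|x_{k+1}\|\le\rho/2$, division by $P_{k+1}$ gives
$$
\frac\rho2\,\pi_k\le\langle u_{k+1}-u_k,z_0\rangle+C\frac{e_k^2}{P_{k+1}} .
$$
The first term on the right telescopes, so (5) gives $\sum\pi_k<\infty$. Consequently
$$
\sum_n E_n<\infty,\qquad \sum_n e_n/P_n<\infty .
$$
By (4) and (1), both $\sum\sqrt{h_k}/P_k$ and $\sum\|u_{k+1}-u_k\|$ are finite. Thus $u_k$ has a limit $u$, and
$$
\bar x-x_k=\sum_{j>k}P_ju_j=R_ku+o(R_k).
$$

### 3.4 Parts (c) and (d)

Now $X$ coincides near $0$ with the cone $K=\{z\in V:\langle n_i,z\rangle\le0,\ i\in J\}$. By convexity $X\subset K$. Since $z_0+\rho n_i\in X$, the vector $\nu=-z_0/\rho$ satisfies $\langle n_i,\nu\rangle\ge1$ for all $i$.

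Let $c_k$ be the projection of $x_{k+1}$ onto $X$. For a constant $M$ to be chosen, define the set of nearly active constraints
$$
A_k=\{i\in J:\langle n_i,c_k\rangle\ge-MP_kE_k\}.
$$
For a finite interval $I$ of integers, put
$$
E(I)=\sum_{k\in I}E_k,\qquad S(I)=\operatorname{span}\{n_i: i\in A_k\text{ for some }k\in I\}.
$$
Let $\Pi_I$ be the orthogonal projection onto $S(I)$.

**Step 1: the tangential residual is almost a nonnegative combination of nearly active normals.** Moreau's cone decomposition in $V$ gives
$$
\Pi r_k=\sum_{i\in A_k}\mu_in_i+t_k,
$$
where $\mu_i\ge0$ and $\langle n_i,t_k\rangle\le0$ for $i\in A_k$, and $\langle\Pi r_k,t_k\rangle=\|t_k\|^2$.

If $t_k\ne0$, the point $z=c_k+MP_kE_k\,t_k/\|t_k\|$ belongs to $K$. It tends to $0$, so it belongs to $X$ for $k\ge k_2$, where $k_2\ge k_1$ depends on $M$. By (6), (4) and (9),
$$
MP_kE_k\|t_k\|=\langle\Pi r_k,z-c_k\rangle\le Ce_k^2+p_k\delta_{k+1}\le CP_k^2E_k^2 .
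$$
Thus $\|t_k\|\le CP_kE_k/M$, with $C$ independent of $M$.

Let $I=[a,b]$ with $a\ge k_2$. For $k\in I$ and $i\in A_k$ we have $\langle n_i,\Pi_I\nu\rangle\ge1$. Hence
$$
p_k\le\sum_{i\in A_k}\mu_i+\|t_k\|\le\langle r_k,\Pi_I\nu\rangle+(1+\|\nu\|)\|t_k\| .
$$
Divide by $P_{k+1}$, sum, and use (1):
$$
\sum_{k=a}^{b-1}\pi_k\le\|\nu\|\big(\|\Pi_Iu_a\|+\|\Pi_Iu_b\|\big)+\frac CM E(I).
$$
Insert this into (10), and fix $M$ large enough to absorb the last term. We obtain
$$
E(I)\le C\big(E_a+E_b+\|\Pi_Iu_a\|+\|\Pi_Iu_b\|\big). \tag{11}
$$
From now on all intervals lie in $[k_2,\infty)$.

**Step 2: the velocity normal to a nearly active constraint is small.** Let $i\in A_k$. By (4) and (9), $\langle n_i,x_{k+1}\rangle\ge-CP_kE_k$. Since $X\subset K$, we also have
$$
\langle n_i,x_k\rangle\le\delta_k\le CP_kE_k,\qquad \langle n_i,x_{k+2}\rangle\le\delta_{k+2}\le CP_kE_k .
$$
Taking differences gives $\langle n_i,u_{k+1}\rangle\ge-CE_k$ and $\langle n_i,u_{k+2}\rangle\le CE_k$. Since $\pi_k+\pi_{k+1}\le CE_k$, it follows that $|\langle n_i,u_k\rangle|\le CE_k$.

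If $B$ is an interval containing both $k$ and $l$, then $\|\Pi(u_k-u_l)\|\le E(B)$, and so $|\langle n_i,u_l\rangle|\le CE(B)$. Since $J$ has only finitely many subsets, there is a single constant such that
$$
\|\Pi_Bu_l\|\le CE(B)\qquad\text{for every interval $B$ and all }l\in B .
$$
Combining this with (11) gives a constant $C_*\ge2$ with the following property. *If $B$ is a nonempty initial segment of $I$, $B'$ is a nonempty final segment of $I$, and $S(B)=S(B')=S(I)$, then*
$$
E(I)\le C_*\big(E(B)+E(B')\big). \tag{12}
$$

**Step 3: induction on the rank.** Fix $t\in(0,\frac12]$. Let $N_j$ be the supremum of $\#\{k\in I:E_k>t\}$ over finite intervals $I$ with $\dim S(I)\le j$. Put $N_{-1}=0$.

Take such an interval $I$. Going from left to right, cut off shortest nonempty blocks $B_1,\dots,B_q$ with $S(B_i)=S(I)$, for as long as this is possible. The remainder is empty or has a smaller span. The same is true of each block with its last element removed. So each block, and the remainder, contains at most $N_{j-1}+1$ indices with $E_k>t$.

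Let $I_l$ be the union of the blocks left after deleting the first $l$ and the last $l$ blocks. If $I_{l+1}\neq\emptyset$, then (12) gives $E(I_l)\le C_*\big(E(I_l)-E(I_{l+1})\big)$. Therefore
$$
E(I_l)\le(1-1/C_*)^l\sum_nE_n .
$$
The right side is at most $t$ for some $l\le C\log(1/t)$, and then $I_l$ contains no index with $E_k>t$. Hence
$$
N_j\le C\log(1/t)\,(N_{j-1}+1).
$$
It follows that $N_d\le C\log^{d+1}(1/t)$. Every interval has $\dim S(I)\le d$, and $h_k\le CE_k^2$ by (4) and (9). This proves the bound on $N(\varepsilon)$ in (c). The best-iterate bound follows because $N(\varepsilon)<k$ implies $\min_{j\le k}h_j\le\varepsilon$.

Finally, if $\bar x\in\operatorname{ri}X$, we may take $J=\emptyset$. Then (12) applies with $B=\{a\}$ and $B'=\{b\}$. Letting $b\to\infty$ gives $\sum_{n\ge a}E_n\le C_*E_a$. So the tails of $\sum E_n$ shrink by a factor of at most $1-1/C_*$ at each step. This proves (d). ∎

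## 4. Proof of Theorem 2

The auxiliary notation in Sections 4 and 5 is independent of Section 3. For any sequence, write $\hat z_k=z_k+\gamma_k(z_k-z_{k-1})$. Write $t_\pm=\max(\pm t,0)$ and $\mathbf e=(1,0)$. A sequence of the form $z_k=\zeta-R_ku$ satisfies $z_k-z_{k-1}=P_ku$ and $\hat z_k=z_{k+1}$.

The method starts at rest. The following lemma shows how it acquires a velocity.

**Lemma 5.** *Let $q\in[\frac12,1)$, $s_{-1}=s_0=-1$, and $s_{k+1}=\hat s_k+q(\hat s_k)_-$. Then $s_k\le\hat s_k\le s_{k+1}$ for all $k\ge0$. There are $\ell,c>0$ and $K_0\ge2$ such that $s_k=\ell-cR_k\ge0$ for $k\ge K_0$.*

*Proof.* We have $-1<s_1<0$. Then $s_2>s_1$, whether or not $\gamma_1=0$. All later increments are positive, because $s_{k+1}-s_k\ge\gamma_k(s_k-s_{k-1})$. This gives the first assertion.

Suppose that $\hat s_k<0$ for all $k$. Then $\sigma_k=-s_k$ is positive and
$$
\sigma_{k+1}\le\tfrac12\big(\sigma_k-\gamma_k(\sigma_{k-1}-\sigma_k)\big)\le\tfrac12\sigma_k .
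$$
For large $k$ we have $\gamma_k\ge\frac12$. The first inequality then gives $\sigma_{k+1}\le\sigma_k/4$, and next $\sigma_{k+2}<0$, a contradiction.

So $\hat s_k\ge0$ from some index on. From there $s_{k+1}=\hat s_k$, and the increments are a positive multiple of $P_k$. ∎

Both examples use $f=\frac q2\operatorname{dist}^2(\cdot,X)$ for a closed convex set $X$, with $g=0$ and $\lambda=1$. Then $L=q<1$, and $T_{1/L}$ is the projection onto $X$, so (EB) holds.

**Case (a).** Take $q=\frac12$, index the coordinates of $\ell^2$ by $i\ge K_0+2$, and put $b_i=4\epsilon_i/c$. Let
$$
X=\{x:0\le x^{(i)}\le b_is_{i-1}\text{ for all }i\},\qquad x_0=(-b_i)_i .
$$
The coordinates evolve independently. By Lemma 5, $x_k^{(i)}=b_is_k$ for $k\le i-1$, and $y_{i-1}^{(i)}=b_is_i$. Therefore $x_i^{(i)}$ exceeds its upper bound by $\frac12b_icP_i=2\epsilon_iP_i$. Hence $h_i\ge\epsilon_i^2P_i^2$.

**Case (b).** It suffices to obtain $\sqrt{h_{k+1}}\ge c_0\epsilon_kP_{k+1}$ for an absolute constant $c_0>0$, since we can shift and rescale $(\epsilon_k)$. Replacing $\epsilon_k$ by the larger summable sequence $\sum_{j\le k}2^{j-k}\epsilon_j$, we may assume $\epsilon_{k+1}\ge\epsilon_k/2$.

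Take $\sigma=\frac1{16}$ and $q=1/(1+\sigma)$. Choose $K>K_0$ such that $\sum_{k\ge K}\epsilon_k\le\frac1{10}$ and $\gamma_k\ge\frac12$ for $k\ge K$. We first prescribe the trajectory and then construct $X$.

Put $x_k=(s_k/c)\mathbf e$ for $k\le K$, and $u_K=\mathbf e$. For $k\ge K$, choose a unit vector $n_k$ in the upper half-plane with
$$
\langle n_k,u_k\rangle=(1+\sigma)\epsilon_k,
$$
and set
$$
w_k=\epsilon_kn_k,\qquad u_{k+1}=u_k-w_k,\qquad x_{k+1}=x_k+P_{k+1}u_{k+1},\qquad c_k=x_{k+1}-\sigma P_{k+1}w_k .
$$
Such an $n_k$ exists by the intermediate value theorem, because $\|u_k-\mathbf e\|\le\frac1{10}$. We have $|\langle n_k,\mathbf e\rangle|<\frac12$, so every $n_k$ lies within $30^\circ$ of $(0,1)$. It follows that
$$
\langle n_k,n_j\rangle\ge\tfrac12,\qquad \langle n_k,\mathbf e\rangle\ge\langle n_k,u_k\rangle>0 .
$$

Put $w_{K-1}=0$ and $c_{K-1}=x_K$. For $j\ge K$, let
$$
b_j:=\frac{c_j-c_{j-1}}{P_{j+1}}=u_{j+1}-\sigma w_j+\frac{\sigma}{\gamma_j}w_{j-1}.
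$$
Using $\langle n_k,u_{k+1}\rangle=\sigma\epsilon_k$, we find:

- For $j=k$: $\ \langle n_k,b_k\rangle=\sigma\langle n_k,w_{k-1}\rangle/\gamma_k\ge0$.
- For $j<k$: $\ \langle n_k,b_j\rangle\ge\frac12\epsilon_{j+1}-\sigma\epsilon_j\ge0$.
- For $j>k$: $\ \langle n_k,b_j\rangle\le\sigma\epsilon_k-\frac14(\epsilon_{k+1}+\epsilon_j)+2\sigma\epsilon_{j-1}\le0$.

Thus $\langle n_k,c_j-c_k\rangle\le0$ for all $k\ge K$ and $j\ge K-1$. Also $\langle b_j,\mathbf e\rangle>0$. So the closed convex set
$$
X=\{z:\langle\mathbf e,z\rangle\ge0,\ \ \langle n_k,z-c_k\rangle\le0\text{ for all }k\ge K\}
$$
contains every $c_j$. Since $\langle n_k,\mathbf e\rangle>0$, it also contains the segment $[0,x_K]$.

For $k<K$, the projection of $y_k$ onto $X$ is $(\hat s_k)_+\mathbf e/c$, so $x_{k+1}=T_1y_k$. For $k\ge K$ we have $y_k=c_k+(1+\sigma)P_{k+1}w_k$, and $w_k$ is normal to $X$ at $c_k$. Hence $\nabla f(y_k)=P_{k+1}w_k$, and again $x_{k+1}=T_1y_k$. Finally, $\operatorname{dist}(x_{k+1},X)=\sigma\epsilon_kP_{k+1}$, which gives the required bound. ∎

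**Remark.** In this example finitely many early iterates lie in $X$. To get a lower bound on $\min_{j\le k}h_j$, add a third coordinate $t$ with objective $\mu t^2/2$ and starting value 1. Each of its iterates is a nonzero polynomial in $\mu$, so some $\mu\in(0,q)$ makes all of them nonzero. Then (EB) still holds and every $h_j$ is positive. For FISTA we obtain $\min_{j\le k}h_j\ge k^{-8}\log^{-4}k$ for all large $k$.

## 5. Proof of Theorem 3

We construct a planar trajectory that bounces infinitely often between the two sides of a thin wedge and loses little speed at each bounce. We then embed it in a LASSO problem. The construction is inspired by *inelastic collapse* in granular media [10].

### 5.1 A single bounce

For $a,p>0$ with $p/a$ small, define $\kappa$ by $R_{\kappa+1}<p/a\le R_\kappa$. Put $\sigma_k=p-aR_k$ for $2\le k\le\kappa$, and continue by
$$
\sigma_{k+1}=\hat\sigma_k-\tfrac12(\hat\sigma_k)_+ . \tag{13}
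$$

**Lemma 6.** *For $p/a$ small there are continuous functions $\rho,\rho'$ of $(a,p)$ such that*
$$
\sigma_k=-\rho'p+\rho aR_k\qquad\text{for all }k\ge\kappa+6 .
$$
*As $p/a\to0$, we have $\rho,\rho'\to\frac14$ and $\hat\sigma_{\kappa+1}\sim aP_{\kappa+2}$. In the same limit, $\hat\sigma_k=o(p)$ and $aR_{k+1}\sim p$ for $\kappa\le k\le\kappa+5$.*

*Proof.* As $p/a\to0$ we have $\kappa\to\infty$. Since $\gamma_k\to1$, we have $P_{k+1}/R_k\to0$. Hence $aP_{\kappa+1}=o(p)$, and $aR_{\kappa+i}\sim p$ for each fixed $i$.

In units of $aP_{\kappa+1}$ we have $\hat\sigma_\kappa=\theta\in(0,1]$ and $\sigma_\kappa=\theta-1$. If the subsequent momentum coefficients were equal to 1, then $\hat\sigma_{\kappa+1}$ would equal 1, and $\sigma_{\kappa+1},\dots,\sigma_{\kappa+6}$ would equal
$$
\frac\theta2,\quad\frac12,\quad\frac{2-\theta}4,\quad\frac{1-\theta}4,\quad-\frac\theta4,\quad-\frac{1+\theta}4 .
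$$
The true values differ from these by $o(1)$, uniformly in $\theta$.

In particular, $\sigma_{\kappa+6}<0$ and $\sigma_{\kappa+6}-\sigma_{\kappa+5}=-\rho aP_{\kappa+6}$ with $\rho\to\frac14$. From then on the sequence is negative and decreasing, and $\sigma_{k+1}=\hat\sigma_k$. This gives the stated formula, with
$$
\rho'p=\rho aR_{\kappa+6}-\sigma_{\kappa+6}=(\tfrac14+o(1))p .
$$

For continuity, note that (13) holds for every $k\ge3$, since $\hat\sigma_k=\sigma_{k+1}\le0$ for $3\le k<\kappa$. So each $\sigma_k$ is continuous in $(a,p)$. The index $\kappa$ is locally bounded. Locally, therefore, $\rho$ and $\rho'$ are determined continuously by $\sigma_N$ and $\sigma_{N+1}$ for one fixed large $N$. ∎

### 5.2 Infinitely many bounces

Choose $\eta\in(0,\frac1{20}]$ with $(1-2\eta)^2>2^{-\varepsilon}$. Put
$$
s=\tfrac12\sqrt\eta,\qquad n_j=\big(s,(-1)^j\sqrt{1-s^2}\big),\qquad \chi=-\langle n_j,n_{j+1}\rangle=1-\eta/2 .
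$$
For $p/a$ small enough, Lemma 6 gives
$$
|\rho-\tfrac14|\le\eta/4,\qquad |(1+\rho)\chi-\tfrac54|\le\eta, \tag{14}
$$
and the same bounds for $\rho'$.

Let $s_k,\ell,c,K_0$ come from Lemma 5 with $q=\frac12$. Start from $u^0=c\mathbf e$ and a small vector $\zeta^0$ to be chosen. Define recursively
$$
\begin{aligned}
a_j&=\langle n_j,u^j\rangle,& u^{j+1}&=u^j-(1+\rho_j)a_jn_j,\\
p_j&=\langle n_j,\zeta^j\rangle,& \zeta^{j+1}&=\zeta^j-(1+\rho_j')p_jn_j ,
\end{aligned}
$$
where $\rho_j,\rho_j',\kappa_j,\sigma_k^j$ are the objects of Lemma 6 for $(a_j,p_j)$. Put
$$
\beta_j=-\langle n_{j+1},u^j\rangle/a_j,\qquad \omega_j=-\langle n_{j+1},\zeta^j\rangle/p_j .
$$
Since $n_{j+2}=n_j$, we have
$$
\frac{a_{j+1}}{a_j}=(1+\rho_j)\chi-\beta_j,\quad \beta_{j+1}=\frac{\rho_ja_j}{a_{j+1}},\qquad
\frac{p_{j+1}}{p_j}=(1+\rho'_j)\chi-\omega_j,\quad \omega_{j+1}=\frac{\rho'_jp_j}{p_{j+1}} .
$$

Initially $a_0=cs$ and $\beta_0=-1$. Fix a sufficiently small $p_0\in(0,a_0)$, and regard $\omega_0\in\Omega:=[\frac78,\frac98]$ as a parameter. The pair $(p_0,\omega_0)$ determines $\zeta^0$, and $\|\zeta^0\|=O(p_0)$.

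Suppose that $\beta_j\in[-1,\frac14+\eta]$, $\omega_j\in\Omega$, and $0<p_j/a_j\le p_0/a_0$. Then (14) gives
$$
a_{j+1}\ge(1-2\eta)a_j,\qquad 0<\beta_{j+1}\le\tfrac14+\eta,\qquad
0<\frac{p_{j+1}}{a_{j+1}}\le\frac{3/8+\eta}{1-2\eta}\cdot\frac{p_j}{a_j}\le\frac{p_j}{2a_j}. \tag{15}
$$
So the recursion continues as long as $\omega_j\in\Omega$. At the endpoints of $\Omega$,
$$
\omega_j=\tfrac78\ \Rightarrow\ \omega_{j+1}\le\frac{(1+\eta)/4}{3/8-\eta}<\frac78,\qquad
\omega_j=\tfrac98\ \Rightarrow\ \omega_{j+1}\ge\frac{(1-\eta)/4}{1/8+\eta}>\frac98 .
$$

Suppose that $\Omega_j\subset\Omega$ is a compact parameter interval on which $\omega_0,\dots,\omega_j$ stay in $\Omega$, and which $\omega_j$ maps onto $\Omega$. This holds for $\Omega_0=\Omega$. Then $\omega_{j+1}$ is continuous on $\Omega_j$ and takes values on both sides of $\Omega$. Hence it maps some compact subinterval $\Omega_{j+1}\subset\Omega_j$ onto $\Omega$.

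Choose $\omega_0\in\bigcap_j\Omega_j$. Then (15) holds for all $j$, so
$$
a_j\ge a_0(1-2\eta)^j,\qquad R_{\kappa_j+2}<p_j/a_j\le2^{-j}. \tag{16}
$$
For small $p_0$ we also have $\kappa_0>K_0$ and $\kappa_{j+1}\ge\kappa_j+7$. The latter holds because $p_{j+1}/a_{j+1}\le R_{\kappa_j}/2\le R_{\kappa_j+7}$.

### 5.3 The planar trajectory

Put $\ell'=\ell-\langle\zeta^0,\mathbf e\rangle$, which is positive for small $p_0$. Define
$$
z_k=\begin{cases}
\zeta^0+(s_k-\ell)\mathbf e,&-1\le k\le\kappa_0,\\[2pt]
\zeta^j-R_ku^j+(\sigma_k^j-p_j+a_jR_k)\,n_j,&\kappa_j-1\le k\le\kappa_{j+1}.
\end{cases}
$$
The second formula equals $\zeta^j-R_ku^j$ for $k\le\kappa_j$, and equals $\zeta^{j+1}-R_ku^{j+1}$ for $k\ge\kappa_j+6$. So the definitions agree on their overlaps.

We claim that, if $p_0$ is small enough, then for all $k\ge0$
$$
z_{k+1}=\hat z_k-\tfrac12\langle n_0,\hat z_k\rangle_+n_0-\tfrac12\langle n_1,\hat z_k\rangle_+n_1+\tfrac12\big(\ell'+\langle\mathbf e,\hat z_k\rangle\big)_-\mathbf e . \tag{17}
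$$
By construction, the recursion holds for $k<\kappa_0$ if only the last correction term is kept. It holds for $\kappa_j\le k<\kappa_{j+1}$ if only the term with $n_j$ is kept. It remains to check that the other terms vanish. Below, $o(1)$ refers to $p_0\to0$ and is uniform in $j$, since $p_j/a_j\le p_0/a_0$.

- Let $k<\kappa_0$. Then $\hat z_k\in z_{\kappa_0}-\mathbb R_+\mathbf e$. We have $\langle n_0,z_{\kappa_0}\rangle\le0$ and $\langle n_1,z_{\kappa_0}\rangle=-\omega_0p_0-a_0R_{\kappa_0}<0$. Since $\langle n_i,\mathbf e\rangle>0$, both wedge terms vanish.
- Let $\kappa_j\le k\le\kappa_j+5$. By Lemma 6, $\hat z_k=\zeta^j-R_{k+1}u^j+o(1)p_jn_j$. Hence $\langle n_{j+1},\hat z_k\rangle=p_j(\beta_j-\omega_j+o(1))<0$.
- Let $\kappa_j+6\le k<\kappa_{j+1}$. Then $\hat z_k=\zeta^{j+1}-R_{k+1}u^{j+1}$, and $\langle n_{j+1},\hat z_k\rangle=p_{j+1}-a_{j+1}R_{k+1}\le0$.
- The norms $\|u^j\|$ and $\|\zeta^j\|$ are nonincreasing, since $\rho_j,\rho_j'\in(0,1)$. Hence $\|\hat z_k\|\le2\|\zeta^0\|+cR_{\kappa_0}<\ell'$ for $k\ge\kappa_0$, and the last term of (17) vanishes for these $k$.

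This proves (17). The sequence $(\hat z_k)$ is bounded, and Lemma 6 gives
$$
\langle n_j,\hat z_{\kappa_j+1}\rangle\ge\tfrac12a_jP_{\kappa_j+2}. \tag{18}
$$

### 5.4 Embedding in LASSO

Choose $t>\frac12-s$ with
$$
2s^2+2t^2+(2t+2s-1)^2=1 .
$$
This is possible because the left side is less than 1 at $t=\frac12-s$. Let $U\in\mathbb R^{6\times2}$ have as rows $1/\sqrt2$ times the vectors
$$
-n_0,\quad -n_1,\quad (1,0),\quad(-t,s),\quad(-t,-s),\quad(2t+2s-1,\,0).
$$
Then $U^{\mathsf T}U=I$ and $U^{\mathsf T}\mathbf 1=0$, where $\mathbf 1$ is the all-ones vector. Let the rows of $A$ be an orthonormal basis of $\ker U^{\mathsf T}$. The matrix $Q=A^{\mathsf T}A=I-UU^{\mathsf T}$ is an orthogonal projection with $Q\mathbf 1=\mathbf 1$ and $Q_{11}=Q_{22}=\frac12$.

The last three rows of $U$ span $\mathbb R^2$, and a combination of them with positive coefficients vanishes. So we can choose
$$
\bar x=(0,\,0,\,\ell'/\sqrt2,\,\bar x_4,\,\bar x_5,\,\bar x_6)\qquad\text{with}\qquad U^{\mathsf T}\bar x=-z_0
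$$
and with $\bar x_4,\bar x_5,\bar x_6>0$ as large as we like. Take them so large that the last three coordinates of
$$
w_k=\bar x+U\hat z_k
$$
are positive for all $k$. Fix $\nu>\sup_k\|w_k\|_\infty$, put $b=A(\bar x+\nu\mathbf 1)$, and let $F(x)=\frac12\|Ax-b\|^2+\nu\|x\|_1$. Expanding the square shows that
$$
F(x)-F(\bar x)=\tfrac12\|Q(x-\bar x)\|^2+\nu\big(\|x\|_1-\langle\mathbf 1,x\rangle\big)\ge0. \tag{19}
$$
Thus $\bar x$ is a minimizer.

Run the method from $x_0=0$ with step 1. We show by induction that
$$
U^{\mathsf T}(x_k-\bar x)=z_k,\qquad x_{k+1}=(w_k)_+ .
$$
The first identity holds for $k=-1$ and $k=0$. If it holds up to $k$, the gradient step from $y_k$ produces
$$
y_k-Q(y_k-\bar x)+\nu\mathbf 1=w_k+\nu\mathbf 1 .
$$
Soft thresholding at level $\nu$ turns this into $(w_k)_+=w_k+(w_k)_-$. Therefore $U^{\mathsf T}(x_{k+1}-\bar x)=\hat z_k+U^{\mathsf T}(w_k)_-$, which is exactly the right side of (17). This completes the induction.

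At $k=\kappa_j+1$, exactly one coordinate of $w_k$ is negative. It is one of the first two, and it equals $-\langle n_j,\hat z_k\rangle/\sqrt2$. By (19), $QU=0$ and (18),
$$
h_{\kappa_j+2}=\tfrac12\|Q(w_k)_-\|^2=\tfrac18\langle n_j,\hat z_k\rangle^2\ge\tfrac1{32}a_j^2P_{\kappa_j+2}^2 .
$$
By (16) and the choice of $\eta$,
$$
\frac{h_{\kappa_j+2}}{P_{\kappa_j+2}^2R_{\kappa_j+2}^{\varepsilon}}\ge\frac{a_0^2}{32}\big((1-2\eta)^22^{\varepsilon}\big)^j\longrightarrow\infty .
$$
Finally, replacing $(b,\nu)$ by $(b/\nu,1)$ divides all iterates by $\nu$ and all gaps by $\nu^2$. This proves Theorem 3. ∎
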